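\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cru}{\operatorname{cr}}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\mincr}{\operatorname{mincr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The optimal drawings of disconnected graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeVos, Mohar and \v{S}\'amal asked whether the disjoint union of two graphs always has, in every surface, an optimal (crossing-minimal) drawing in which the two graphs do not cross each other. This is known for the sphere, the projective plane and the Klein bottle. We show that in general the answer is no. For every $g\ge 11$ we exhibit two connected graphs that can be drawn together in the orientable surface of genus $g$ with $20g$ crossings, but need at least $24g-43$ crossings if they are kept apart. We also show that in every surface of large Euler genus $\gamma$, orientable or not, keeping apart two copies of a cubic graph can multiply the number of crossings by $\Omega((\log\gamma/\log\log\gamma)^2)$. Thus the property holds in only finitely many surfaces. Finally, we prove that the torus is one of them, answering a question studied by Cabello, Mohar and \v{S}\'amal.
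\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

For a graph $G$ and a surface $\Sigma$, the {\em crossing number} $\cru_\Sigma(G)$ is the least number of crossings with which $G$ can be drawn in $\Sigma$. A drawing that attains this number is {\em optimal}. We write $\cru(G)$ when $\Sigma$ is the sphere, and $S_g$ for the orientable surface of genus $g$.

Let $G_1+G_2$ be the disjoint union of two graphs. A drawing of $G_1+G_2$ is {\em separated} if no edge of $G_1$ crosses an edge of $G_2$. In the sphere every optimal drawing is separated, since the two graphs can be moved away from each other. In other surfaces the two graphs compete for the same handles, and sharing a handle forces them to cross. In their work on crossing sequences, DeVos, Mohar and \v{S}\'amal~\cite{dms} asked whether sharing is ever profitable.

\medskip
\noindent{\bf Problem. }{\em Let $G_1,G_2$ be graphs and let $\Sigma$ be a surface. Does $G_1+G_2$ have an optimal drawing in $\Sigma$ that is separated?}
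\medskip

The problem also circulates in a stronger form, which asks that every optimal drawing be separated. For orientable surfaces, a positive answer would give
\begin{equation}\label{eq:add}
\cru_{S_g}(G_1+G_2)=\min_{0\le h\le g}\bigl(\cru_{S_h}(G_1)+\cru_{S_{g-h}}(G_2)\bigr)
\end{equation}
for connected $G_1,G_2$. This would extend the theorem of Battle, Harary, Kodama and Youngs~\cite{bhky} that genus is additive, which says that the two sides of \eqref{eq:add} vanish together.

All the earlier results point to a positive answer. The projective plane was settled in~\cite{dms}, and the Klein bottle by Beaudou, Gerbaud, Grappe and Palesi~\cite{bggp}. Cabello, Mohar and \v{S}\'amal~\cite{cms} reduced the case of the torus to a question in the geometry of numbers, and solved a special case of it. To our knowledge no other surface had been decided. A related quantity, the least number of crossings between two graphs embedded in one surface, was studied by Negami~\cite{negami} and by Archdeacon and Bonnington~\cite{ab}.

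We answer the Problem in the negative, and hence also its stronger form. Our main result (Theorem~\ref{thm:main1}) gives explicit counterexamples in $S_g$ for every $g\ge 11$. We then show (Theorem~\ref{thm:main2}) that there are counterexamples in every surface of sufficiently large genus, orientable or not, and that the cost of keeping two graphs apart is not bounded by any constant factor. In the other direction, the answer is positive for the torus (Theorem~\ref{thm:main3}). Finitely many surfaces remain undecided: $S_2,\ldots,S_{10}$, and the nonorientable surfaces whose genus lies between $3$ and an absolute constant.

Our method resembles, and takes some terms from, the classification of the optimal drawings of $K_{5,n}$ by Hern\'andez-V\'elez, Medina and Salazar~\cite{hms}. They redraw vertices with the same rotation very close to one another, in {\em bags}. In the resulting {\em clean} drawing the number of crossings is determined by the bag sizes and by a small labelled graph, the {\em key}. They then find which keys can occur, and solve for the bag sizes. We also separate the topology (which keys can occur) from the arithmetic (the bag sizes), but we choose the sizes ourselves. Our two graphs are the same graph, taken with bags of sizes $5$ and $2$. The imbalance matters: with equal sizes our argument proves nothing. For Theorem~\ref{thm:main2} we apply the redrawing step to all the vertices of a graph at once.

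Section~\ref{sec:surf} fixes our conventions, and Section~\ref{sec:constr} describes the counterexamples. The main results are stated in Section~\ref{sec:main}. Clean drawings and keys are treated in Sections~\ref{sec:clean} and~\ref{sec:key}, and Theorem~\ref{thm:main1} follows in Section~\ref{sec:proof1}. In Section~\ref{sec:count} we count the cubic graphs that can be drawn with few crossings in a given surface, and in Section~\ref{sec:proof2} we deduce Theorem~\ref{thm:main2}. Sections~\ref{sec:tor1}, \ref{sec:tor2} and~\ref{sec:proof3} deal with the torus.

\section{Surfaces and drawings.}\label{sec:surf}

Surfaces are closed and connected. The {\em Euler genus} of $\Sigma$ is $\eg(\Sigma):=2-\chi(\Sigma)$, so $\eg(S_g)=2g$. It equals the dimension of $H_1(\Sigma;\FF_2)$. Logarithms are natural.

In a drawing, edges are simple arcs that avoid the vertices other than their ends. Two edges have finitely many common interior points, these are proper crossings, and no three edges cross at one point. If a construction produces an edge that crosses itself, we cut out the loop; this adds no crossings. We let $\cru(D)$ be the number of crossings of a drawing $D$. The {\em planarization} of $D$ is the embedded graph obtained by turning each crossing into a vertex of degree $4$.

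If $N$ is a compact connected subsurface of $\Sigma$, then $\widehat N$ denotes the surface obtained by capping each boundary component of $N$ with a disc. The following fact is standard.

\begin{proposition}\label{pro:sub}
If $N_1,\ldots,N_t$ are pairwise disjoint compact connected subsurfaces of $\Sigma$, then $\sum_i\eg(\widehat N_i)\le\eg(\Sigma)$.
\end{proposition}

\begin{proof}
Each $N_i$ contains $\eg(\widehat N_i)$ closed curves whose matrix of intersection numbers modulo $2$ is nonsingular. The matrix of all these curves together is block diagonal, and so it is nonsingular too. Hence the curves are linearly independent in $H_1(\Sigma;\FF_2)$.
\end{proof}

\section{Two graphs that share all their handles.}\label{sec:constr}

Let $H$ be a graph with a positive integer weight $w(e)$ on each edge $e$. The {\em blow-up} $H^w$ is the simple graph obtained by replacing each edge $e=uv$ with $w(e)$ paths of length two from $u$ to $v$. These paths form the {\em bag} of $e$.

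Given a drawing $D$ of $H$, let $\lambda_D(e,f)$ be the number of crossings between distinct edges $e$ and $f$, and put
\[
\cru^w(D):=\sum_{\{e,f\}}\lambda_D(e,f)\,w(e)\,w(f).
\]
If we draw the paths of each bag side by side, very close to the corresponding edge, we get a drawing of $H^w$ with exactly $\cru^w(D)$ crossings. A drawing of $H^w$ obtained in this way is {\em clean}.

Fix $g\ge 2$. The graph $H_g$ has vertices $(i,p)$, where $i\in\ZZ_{4g}$ and $1\le p\le 2g+2$, and three kinds of edges:
\begin{itemize}
\item the {\em ring edges} $(i,p)(i+1,p)$, which for each $p$ form a cycle $R_p$;
\item the {\em radial edges} $(i,p)(i,p+1)$, for $p\le 2g+1$; and
\item the $2g$ {\em chords} $(i,2g+2)(i+2g,2g+2)$, for $0\le i<2g$.
\end{itemize}
The ring edges and the radial edges form a cylindrical grid, the {\em frame}. The chords join opposite vertices of the last ring, so the ends of any two chords alternate along this ring.

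We let $G_{g,a}$ be the blow-up of $H_g$ in which every frame edge has weight $24g$ and every chord has weight $a$. The purpose of the frame is to act as a single vertex with a prescribed rotation. Heavy edges and rigid planar pieces are used for similar purposes in~\cite{abs,dms}.

\medskip
\noindent{\bf Claim. }{\em The graph $G_{g,5}+G_{g,2}$ has a drawing in $S_g$ with $20g$ crossings.}

\begin{proof}
Take a regular $4g$-gon with sides $s_0,\ldots,s_{4g-1}$, and identify $s_i$ with $s_{i+2g}$ by a translation. Follow a small circle around a corner. After crossing $s_i$ it next crosses $s_{i+2g+1}$, with indices modulo $4g$. Since $2g+1$ and $4g$ are coprime, all the corners become one point, and Euler's formula shows that the surface is $S_g$. The sides become $2g$ loops at this point. If we label the loop formed by $s_i$ with $i$ modulo $2g$, then the rotation at this point is
\begin{equation}\label{eq:rot}
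(0,1,\ldots,2g-1,0,1,\ldots,2g-1).
\end{equation}

The $2g$ segments that join the midpoints of opposite sides become $2g$ loops at the center of the polygon, and their rotation is also \eqref{eq:rot}. Each loop of the first system crosses exactly one loop of the second, and does so once.

Replace each of the two base points by a small disc that contains a plane drawing of the frame, with $R_{2g+2}$ outermost. By \eqref{eq:rot}, the loops become the chords. This gives a drawing of $H_g+H_g$ with $2g$ crossings, each between a chord of one copy and a chord of the other. The corresponding clean drawing of $G_{g,5}+G_{g,2}$ has $2g\cdot5\cdot2=20g$ crossings.
\end{proof}

\section{Main results: the surfaces in which components must cross.}\label{sec:main}

\begin{theorem}\label{thm:main1}
Let $g\ge 11$. Then $\cru_{S_g}(G_{g,5}+G_{g,2})\le 20g$, whereas every separated drawing of $G_{g,5}+G_{g,2}$ in $S_g$ has at least $24g-43$ crossings. In particular, no optimal drawing of this graph in $S_g$ is separated.
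\end{theorem}

\begin{theorem}\label{thm:main2}
There are constants $c>0$ and $\gamma_0$ with the following property. For every surface $\Sigma$ of Euler genus $\gamma\ge\gamma_0$ there is a connected cubic graph $G$ on $2\gamma-4$ vertices such that:
\begin{enumerate}
\item\label{it:a} $\cru_\Sigma(G+G)\le 5\gamma$; and
\item\label{it:b} every drawing of $G+G$ in $\Sigma$ with at most $\gamma/7$ crossings between the two copies has at least $c\gamma(\log\gamma/\log\log\gamma)^2$ crossings.
\end{enumerate}
\end{theorem}

The bound in \eqref{it:b} is sharp up to the factor $(\log\log\gamma)^2$. Indeed, Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{sssv} draw any graph with $m$ edges in a surface of genus $h\ge2$ with $O(m^2\log^2h/h)$ crossings, and we may give about half of the genus to each copy of $G$.

\begin{theorem}\label{thm:main3}
For any two graphs $G_1,G_2$, some optimal drawing of $G_1+G_2$ in the torus is separated, and has one of the two graphs inside a disc that is disjoint from the other. That is,
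\[
\cru_{S_1}(G_1+G_2)=\min\bigl\{\cru(G_1)+\cru_{S_1}(G_2),\ \cru_{S_1}(G_1)+\cru(G_2)\bigr\}.
\]
\end{theorem}

Genus is additive over blocks as well as over components~\cite{bhky}. Theorem~\ref{thm:main1} shows at once that neither statement extends to crossing numbers.

\begin{corollary}
Let $g\ge11$. Then \eqref{eq:add} fails for $G_1=G_{g,5}$ and $G_2=G_{g,2}$. Moreover, there is a connected graph with a bridge such that, in each of its optimal drawings in $S_g$, the two sides of the bridge cross each other.
\end{corollary}

\begin{proof}
Drawings of $G_1$ in $S_h$ and of $G_2$ in $S_{g-h}$ give a separated drawing in the connected sum $S_g$. So the right-hand side of \eqref{eq:add} is at least $24g-43>20g$.

In the drawing of Section~\ref{sec:constr}, a segment from the center of the polygon towards a corner joins the two frames without crossing a chord. So we can add an edge from $G_1$ to $G_2$ without adding a crossing. The new graph has crossing number at most $20g$ in $S_g$, and the second statement follows from Theorem~\ref{thm:main1}.
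\end{proof}

\section{Clean drawings.}\label{sec:clean}

As in~\cite{hms}, nothing is lost by considering only clean drawings. For blow-ups this is the familiar equivalence between weighted and parallel edges. We need the fact that it also preserves separation.

\begin{proposition}\label{pro:clean}
Let $D$ be a drawing of $H^w$ in a surface. Then there is a drawing $D'$ of $H$, contained in $D$ as a point set, such that $\cru^w(D')\le\cru(D)$. If $H=H_1+H_2$ and $D$ is separated, then so is $D'$.
\end{proposition}

\begin{proof}
Choose one path from each bag, uniformly and independently, and let the chosen paths (with any loops cut out) be the edges of $D'$. Consider a crossing of $D$ between paths in the bags of distinct edges $e$ and $f$. It survives with probability at most $1/(w(e)w(f))$, and if it survives it contributes $w(e)w(f)$ to $\cru^w(D')$. All the crossings of $D'$ arise in this way. So the expected value of $\cru^w(D')$ is at most $\cru(D)$. The last statement holds for every choice of paths.
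\end{proof}

\begin{remark}\label{rem:tame}
Call a drawing of $H_g+H_g$ in $S_g$ {\em tame} if it is separated and no frame edge is crossed. Suppose that $G_{g,5}+G_{g,2}$ has a separated drawing with fewer than $24g$ crossings. Since the frame edges have weight $24g$, the drawing $D'$ given by Proposition~\ref{pro:clean} is tame.
\end{remark}

\section{The key of a clean drawing.}\label{sec:key}

\begin{definition}
Let $D$ be a tame drawing of $H_g+H_g$. For $i=1,2$, let $\Phi_i$ be the graph whose vertices are the $2g$ chords of the $i$-th copy of $H_g$, two chords being adjacent if they cross in $D$. The pair $(\Phi_1,\Phi_2)$ is the {\em key} of $D$, and of the corresponding clean drawing.
\end{definition}

Our aim is to show that $\Phi_1$ and $\Phi_2$ cannot both have large independent sets. We first check that the frame does its job.

\begin{proposition}\label{pro:ring}
In every embedding of the frame of $H_g$ in $S_g$ there is a $p\le 2g+1$ such that all the radial edges from $R_p$ to $R_{p+1}$ leave $R_p$ on the same side.
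\end{proposition}

\begin{proof}
For $p=1,3,\ldots,2g+1$, consider the subgraph formed by $R_p$, $R_{p+1}$ and the radial edges between them. These $g+1$ subgraphs are connected and pairwise disjoint, so they have pairwise disjoint regular neighbourhoods $N_p$. Each $\widehat N_p$ is orientable. By Proposition~\ref{pro:sub}, one of them is a sphere.

In that sphere, $R_{p+1}$ together with the interiors of the radial edges is a connected set disjoint from the simple closed curve $R_p$. So it lies on one side of $R_p$.
\end{proof}

\begin{proposition}\label{pro:key}
Let $(\Phi_1,\Phi_2)$ be the key of a tame drawing in $S_g$, and let $\alpha_i$ be the independence number of $\Phi_i$. Then $\floor{\alpha_1/2}+\floor{\alpha_2/2}\le g$.
\end{proposition}

\begin{proof}
Fix $i\in\{1,2\}$, and take $k_i:=2\floor{\alpha_i/2}$ chords of the $i$-th copy, no two of which cross. Let $R_p$ be a ring of this copy as in Proposition~\ref{pro:ring}. Extend each chosen chord at both ends along radial edges, until it reaches $R_p$. As no frame edge is crossed, we obtain $k_i$ pairwise disjoint arcs. They meet $R_p$ only at their ends, they all leave $R_p$ on the same side, and the ends of any two of them alternate along $R_p$.

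Take a thin annulus along the other side of $R_p$, and close up each arc by an arc in this annulus. Two such closing arcs have alternating ends on one boundary circle of the annulus. So they cross an odd number of times, as we see by capping the other boundary circle with a disc. We thus have $k_i$ closed curves, any two of which have intersection number $1$ modulo $2$. Since $S_g$ is orientable, each curve has intersection number $0$ with itself. Their intersection matrix over $\FF_2$ is therefore $J+I$, where $J$ is the all-ones matrix. Since $k_i$ is even, $(J+I)^2=k_iJ+I=I$, and so this matrix is nonsingular.

The drawing is separated, so the curves for $i=1$ are disjoint from those for $i=2$ if the annuli are thin enough. Hence all $k_1+k_2$ curves have a nonsingular intersection matrix, and they are linearly independent in $H_1(S_g;\FF_2)$. This gives $k_1+k_2\le 2g$.
\end{proof}

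To turn this into a count of crossings we use Tur\'an's theorem, as Richter and \v{S}ir\'a\v{n}~\cite{rs} did for $K_{3,n}$ in a surface. The following linear form of it is convenient.

\begin{lemma}\label{lem:turan}
Let $s$ be a positive integer. A graph with $n$ vertices and independence number $\alpha$ has at least $sn-\binom{s+1}{2}\alpha$ edges.
\end{lemma}

\begin{proof}
Repeatedly choose a vertex of minimum degree in the current graph, and delete it together with its neighbours. The chosen vertices are independent, so there are at most $\alpha$ steps. A step that deletes $x$ vertices deletes at least $\binom x2$ edges, because each of these vertices has degree at least $x-1$. Now $\binom x2-sx+\binom{s+1}2=(x-s)(x-s-1)/2\ge0$ for every integer $x$. Summing over all the steps gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}.}\label{sec:proof1}

The upper bound is the Claim in Section~\ref{sec:constr}. For the lower bound, let $D$ be a separated drawing of $G_{g,5}+G_{g,2}$ in $S_g$. We may assume that $\cru(D)<24g$. By Proposition~\ref{pro:clean} and Remark~\ref{rem:tame}, there is a tame drawing $D'$ of $H_g+H_g$ with $\cru^w(D')\le\cru(D)$. Let $(\Phi_1,\Phi_2)$ be its key, where the chords in $\Phi_1$ have weight $5$ and those in $\Phi_2$ have weight $2$. If $\Phi_i$ has $m_i$ edges, then
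\begin{equation}\label{eq:count}
\cru(D)\ge 25m_1+4m_2 .
\end{equation}

Let $\alpha_i$ be the independence number of $\Phi_i$, and put $j:=\floor{\alpha_2/2}$. Then $\alpha_2\le 2j+1$, and Proposition~\ref{pro:key} gives $\alpha_1\le 2(g-j)+1$. Each $\Phi_i$ has $2g$ vertices. Lemma~\ref{lem:turan} with $s=1$ yields $m_1\ge 2j-1$.

\medskip
\noindent{\sc Case 1. }{\em $j\ge3$.}
\smallskip

Lemma~\ref{lem:turan} with $s=3$ yields $m_2\ge 6g-6(2j+1)$. By \eqref{eq:count},
\[
\cru(D)\ge 25(2j-1)+24g-24(2j+1)=24g+2j-49\ge 24g-43 .
\]

\noindent{\sc Case 2. }{\em $j\le2$.}
\smallskip

Lemma~\ref{lem:turan} with $s=4$ yields $m_2\ge 8g-10(2j+1)$. By \eqref{eq:count},
\[
\cru(D)\ge 25(2j-1)+32g-40(2j+1)=32g-30j-65\ge 32g-125 .
\]
Since $g\ge11$, this is at least $24g-43$.

\medskip
Finally, $24g-43>20g$ for $g\ge 11$, so no separated drawing is optimal.\qed

\section{Cubic graphs with few crossings are rare.}\label{sec:count}

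A connected cubic graph on $n$ vertices embeds in a surface of Euler genus at most $n/2+1$. We now show that, for most such graphs, a surface of Euler genus $n/3$ forces a superlinear number of crossings. Counting has been used in a similar way for random surfaces by Guth, Parlier and Young~\cite{gpy}. For dense graphs, a factor $\log^2\gamma$ in lower bounds on crossing numbers was obtained by Hubard, de Mesmay and Parlier~\cite{hmp}, using hyperbolic geometry.

We use the following separator theorem.

\begin{theorem}[Aleksandrov and Djidjev~\cite{ad}]\label{thm:sep}
There is a constant $A\ge1$ with the following property. If a graph with $N$ vertices embeds in $S_h$, and $1\le r<N$, then one can delete at most $A\sqrt{(h+N/r)N}$ vertices so that each remaining component has at most $r$ vertices.
\end{theorem}

The next lemma rests on the standard tree--cotree decomposition (see~\cite{epp}).

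\begin{lemma}\label{lem:maps}
Let $1\le k\le M$. Up to isomorphism, there are at most $50^M(4eM^2/k)^k$ connected multigraphs that have between $1$ and $M$ edges and embed in a surface of Euler genus at most $k$.
\end{lemma}

\begin{proof}
Let $Q$ be such a multigraph, with $m$ edges. Capping a regular neighbourhood of $Q$, we get a cellular embedding in a surface of Euler genus at most $k$. Let $T$ be a spanning tree of $Q$. Let $C$ be a set of edges outside $T$ whose duals form a spanning tree of the dual graph, and let $Y$ be the set of the remaining edges. By Euler's formula, $|Y|\le k$.

Starting at a base point off $Q$, travel once around the boundary of a thin neighbourhood of $T$. We pass alongside each edge of $T$ twice, and we cross each other edge once near each end. This gives a sequence of $2m$ events. Record for each event whether it belongs to $T$, $C$ or $Y$, and for an event of $T$ whether it is the first or the second passage. For each edge of $Y$, record its pair of events and whether its band is twisted. These data determine $T$, the positions of the ends of all the other edges, and the ribbon graph $T\cup Y$.

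The complement of a thin neighbourhood of $T\cup Y$ is a disc, in which the edges of $C$ are pairwise disjoint arcs. Travel around this disc from the base point, setting out in the same direction as before. Record for each event of $C$ whether it is the first or the second end of its edge that we meet. These marks form a balanced sequence of brackets, which determines how the events of $C$ are paired.

Thus $Q$ is determined by a word of length $2m$ in five symbols, together with a set of at most $k$ out of $2\binom{2m}{2}\le 4M^2$ marked pairs. There are at most $(4eM^2/k)^k$ such sets, and $\sum_{m=1}^{M}25^m\le 50^M$.
\end{proof}

\begin{proposition}\label{pro:rare}
There is a constant $\delta>0$ with the following property. For every sufficiently large even $n$, there is a connected cubic graph on $n$ vertices that has more than $\delta^2n(\log n/\log\log n)^2$ crossings in every drawing in a surface of Euler genus at most $n/3$.
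\end{proposition}

\begin{proof}
With $A$ as in Theorem~\ref{thm:sep}, put
\[
\delta:=\frac1{200A},\qquad \mu:=\frac{\log n}{\log\log n},\qquad r:=\lceil\log^2n\rceil,
\]
and let $k:=\floor{n/3}$ and $M:=\floor{12A\delta n\mu}$. Call a connected cubic graph on $\{1,\ldots,n\}$ {\em cheap} if it has a drawing with at most $\delta^2n\mu^2$ crossings in a surface of Euler genus at most $k$. There are $n^{(3/2+o(1))n}$ connected cubic graphs on this vertex set (see~\cite{bol}). It suffices to show that fewer are cheap.

Let $G$ be cheap, and let $P$ be the planarization of such a drawing in a surface $\Sigma$. Then $P$ is connected, has maximum degree at most $4$, and (for large $n$) has at most $2\delta^2n\mu^2$ vertices.

We first partition $P$. If $\Sigma$ is orientable, let $\widetilde P:=P$. Otherwise let $\widetilde P$ be the preimage of $P$ in the orientable double cover of $\Sigma$. In both cases $\widetilde P$ embeds in an orientable surface of genus at most $n$, and its number $N$ of vertices satisfies $r<N\le4\delta^2n\mu^2$ and $N/r\le n$. Theorem~\ref{thm:sep} gives a set of at most $A\sqrt{2nN}\le 3A\delta n\mu$ vertices of $\widetilde P$ whose deletion leaves components with at most $r$ vertices. Let $U$ be the image of this set in $P$. Each component of $P-U$ is the image of a connected subgraph of one of those components, so it has at most $r$ vertices.

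The {\em clusters} are the components of $P-U$ and the single vertices of $U$. At most $4|U|$ edges of $P$, and hence at most $M$, join distinct clusters. Contract each cluster to a vertex and keep only these edges. The result is a connected multigraph $Q$ that embeds in $\Sigma$ and has between $1$ and $M$ edges.

We now describe $G$ in terms of $Q$. The {\em ends} at a cluster are the half-edges of $Q$ incident with it, together with three symbols $(v,1),(v,2),(v,3)$ for each vertex $v$ of $G$ in the cluster, one for each edge at $v$. A cluster has at most $6r$ ends, and there are at most $2M+3n$ ends in all. Each edge of $G$ is a trail in $P$, and the edges of $Q$ cut it into pieces, possibly of length zero. Each piece lies in one cluster and joins two of its ends. So the pieces define a perfect matching of the ends at each cluster. We recover the edges of $G$ by following, alternately, these matchings and the edges of $Q$.

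Thus $G$ is determined by three things: the multigraph $Q$; the map that sends each vertex of $G$ to its cluster, for which there are at most $(M+1)^n$ choices; and the matchings, for which there are at most $(6r)^{M+3n/2}$ choices. By Lemma~\ref{lem:maps}, the number of cheap graphs is at most
\[
50^M\,(4eM^2/k)^k\,(M+1)^n\,(6r)^{M+3n/2}.
\]
Divided by $n\log n$, the logarithms of these four factors tend to $0$, $1/3$, $1$ and $24A\delta=0.12$, respectively. The sum of these limits is less than $3/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}.}\label{sec:proof2}

Put $n:=2\gamma-4$, and let $G$ be the graph given by Proposition~\ref{pro:rare}.

Any rotation system of $G$ defines an embedding in an orientable surface of Euler genus at most $n/2+1=\gamma-1$. We can obtain $\Sigma$ from this surface by adding handles or crosscaps, so $G$ embeds in $\Sigma$. Draw a copy $v'$ of each vertex $v$ very close to $v$, with the same rotation, and let the edges at $v'$ follow the edges at $v$. Two of the three edges at $v'$ can do this without a crossing, and the third needs one. The copy of an edge $uv$ may start on one side of $uv$ and end on the other, which costs one more crossing. So $\cru_\Sigma(G+G)\le n+3n/2\le5\gamma$. This proves \eqref{it:a}.

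Now take a drawing of $G+G$ in $\Sigma$ with at most $\gamma/7$ crossings between the two copies. Remove each of these crossings by adding a handle. We obtain a separated drawing in a surface of Euler genus at most $9\gamma/7$. Apply Proposition~\ref{pro:sub} to regular neighbourhoods of the two copies. It shows that one copy is drawn, with its original crossings, in a surface of Euler genus at most $9\gamma/14$. For large $\gamma$ this is at most $n/3$, and \eqref{it:b} follows from the choice of $G$.\qed

\section{Drawings in the torus. I. From drawings to vectors.}\label{sec:tor1}

We identify the free homotopy classes of closed curves in the torus with $\ZZ^2$. The algebraic intersection number of curves in classes $u$ and $v$ is $\det(u,v)$, and the least number of intersections of such curves is $|\det(u,v)|$.

Let $D$ be a drawing in the torus. For $v\in\ZZ^2$, let $\ell_D(v)$ be the least number of intersections with $D$ of a closed curve in class $v$ that avoids the vertices and the crossings of $D$.

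In this section we pass from drawings to lattice vectors. This is the approach of~\cite{cms}, and we claim no novelty for it. The first step is a known way of redrawing a toroidal graph in the plane (see also~\cite{hs}).

\begin{proposition}\label{pro:cut}
Let $D$ be a drawing of $G$ in the torus, and let $a,b$ be a basis of $\ZZ^2$. Then $\cru(G)\le\cru(D)+\ell_D(a)\ell_D(b)$.
\end{proposition}

\begin{proof}
Take a curve in class $a$, in general position, that meets $D$ exactly $\ell_D(a)$ times. Smooth its self-crossings according to its orientation. This gives disjoint simple closed curves whose classes add up to $a$. The noncontractible ones are parallel and $a$ is primitive, so one of them has class $\pm a$. Hence $\ell_D(a)$ is attained by a simple closed curve $\alpha$. Likewise $\ell_D(b)$ is attained by a simple closed curve $\beta$.

Choose $\alpha$ and $\beta$ to be transversal, to meet only off $D$, and to meet as few times as possible. Suppose that they meet more than once. Since $|\det(a,b)|=1$, the bigon criterion~\cite[Proposition~1.7]{fm} gives a disc bounded by an arc of $\alpha$ and an arc of $\beta$, which we may take to have no point of $\alpha\cup\beta$ in its interior. Say that the arc of $\alpha$ meets $D$ no more often than the arc of $\beta$ does. Rerouting $\beta$ along the arc of $\alpha$, just outside the disc, removes two points of $\alpha\cap\beta$ and does not increase the number of intersections with $D$. This is a contradiction, so $\alpha$ and $\beta$ cross exactly once.

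Cut the torus along $\alpha\cup\beta$ and place the resulting square in the plane. Two opposite sides carry $\ell_D(a)$ loose ends each, and the other two carry $\ell_D(b)$ each. Rejoin these ends by two bands of parallel arcs outside the square. The bands cross each other once, which adds $\ell_D(a)\ell_D(b)$ crossings.
\end{proof}

For closed curves $C,C'$ in a surface, let $\mincr(C,C')$ be the least number of intersections of curves freely homotopic to $C$ and $C'$. For an embedded graph $P$, let $\mincr(P,C')$ be the least number of intersections with $P$ of a curve that is freely homotopic to $C'$ and avoids the vertices of $P$.

\begin{theorem}[de Graaf and Schrijver~\cite{dgs}]\label{thm:dgs}
Let $P$ be a graph embedded in a surface, with all degrees even. Then the edges of $P$ can be partitioned into closed walks $C_1,\ldots,C_p$ such that $\mincr(P,C')=\sum_i\mincr(C_i,C')$ for every closed curve $C'$.
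\end{theorem}

For a finite list $X=(x_1,\ldots,x_p)$ of vectors in $\frac12\ZZ^2$, and for $v\in\RR^2$, define
\[
\ell_X(v):=\sum_i|\det(x_i,v)|,\qquad V(X):=\sum_{i<j}|\det(x_i,x_j)| .
\]
The lists in the next statement play the role of the key for the torus.

\begin{proposition}\label{pro:vec}
Let $D$ be a drawing of $G_1+G_2$ in the torus, with $t$ crossings between $G_1$ and $G_2$. Let $D_i$ be its restriction to $G_i$. Then there are finite lists $X=(x_i)$ and $Y=(y_j)$ in $\frac12\ZZ^2$ such that $\ell_{D_1}=\ell_X$ and $\ell_{D_2}=\ell_Y$ on $\ZZ^2$, and
\[
t\ge\sum_{i,j}|\det(x_i,y_j)| .
\]
\end{proposition}

\begin{proof}
Let $P_i$ be obtained from the planarization of $D_i$ by drawing a second copy of every edge very close to the first. All the degrees of $P_i$ are even, and $\mincr(P_i,C')=2\ell_{D_i}(v)$ for every curve $C'$ in class $v$. Apply Theorem~\ref{thm:dgs} to $P_1$ and to $P_2$. Let $2x_1,2x_2,\ldots$ be the classes of the closed walks in $P_1$, and let $2y_1,2y_2,\ldots$ be those in $P_2$. Then $\ell_{D_1}=\ell_X$ and $\ell_{D_2}=\ell_Y$.

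There are exactly $4t$ crossings between $P_1$ and $P_2$. The $i$-th walk of $P_1$ and the $j$-th walk of $P_2$ account for at least $|\det(2x_i,2y_j)|$ of them, and distinct pairs of walks account for distinct crossings.
\end{proof}

\section{Drawings in the torus. II. Two area inequalities.}\label{sec:tor2}

Let $Z(X)$ be the Minkowski sum of the segments $[-x_i/2,x_i/2]$. We use the following classical facts; see~\cite{schneider} for (F1) and (F2), \cite{mahler} for (F3), and~\cite{cassels} for (F4).
\begin{itemize}
\item[(F1)] The area of $Z(X)$ is $V(X)$.
\item[(F2)] (Brunn--Minkowski) Nonempty compact convex sets $K,L\subset\RR^2$ satisfy $\sqrt{\area(K+L)}\ge\sqrt{\area(K)}+\sqrt{\area(L)}$.
\item[(F3)] (Mahler) If $K\subset\RR^2$ is a convex body symmetric about the origin, and $K^\circ$ is its polar, then $\area(K)\area(K^\circ)\ge8$.
\item[(F4)] (Minkowski) If a norm on $\RR^2$ has unit ball $B$, and its successive minima on $\ZZ^2$ are $\nu_1\le\nu_2$, then $\nu_1\nu_2\area(B)\le4$.
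\end{itemize}
Inequalities of this kind were first applied to graphs in the torus by Schrijver~\cite{sch}.

\begin{proposition}\label{pro:bm}
Any two lists $X,Y$ satisfy $\sum_{i,j}|\det(x_i,y_j)|\ge2\sqrt{V(X)V(Y)}$.
\end{proposition}

\begin{proof}
By (F1) applied to the concatenation of $X$ and $Y$, the area of $Z(X)+Z(Y)$ is $V(X)+V(Y)+\sum_{i,j}|\det(x_i,y_j)|$. By (F2), this area is at least $V(X)+V(Y)+2\sqrt{V(X)V(Y)}$.
\end{proof}

\begin{proposition}\label{pro:basis}
For every finite list $X$ in $\frac12\ZZ^2$ there is a basis $a,b$ of $\ZZ^2$ with $\ell_X(a)\ell_X(b)\le2V(X)$.
\end{proposition}

\begin{proof}
If $V(X)=0$, then all the $x_i$ are real multiples of one primitive vector $a\in\ZZ^2$. In this case $\ell_X(a)=0$, and any basis that contains $a$ will do.

Suppose that $V(X)>0$. Then $\ell_X$ is a norm; let $B$ be its unit ball. The body $K:=2Z(X)$ has area $4V(X)$, and its support function is $z\mapsto\sum_i|\langle x_i,z\rangle|$. So $B$ is $K^\circ$ rotated by a right angle. By (F3), $\area(B)\ge2/V(X)$. By (F4), $\nu_1\nu_2\le2V(X)$.

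It remains to attain $\nu_1$ and $\nu_2$ on a basis. Take linearly independent $a,v\in\ZZ^2$ with $\ell_X(a)=\nu_1$ and $\ell_X(v)=\nu_2$. The vector $a$ is primitive. Complete it to a basis $a,b$, chosen so that $v=pb+qa$ with $p\ge1$ and $|q|\le p/2$. If $p=1$, then $b=v$. If $p\ge2$, then $\ell_X(b)\le\ell_X(v)/p+\ell_X(a)/2\le\nu_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}.}\label{sec:proof3}

Let $D$ be an optimal drawing of $G_1+G_2$ in the torus, and let $t$, $D_1$, $D_2$, $X$ and $Y$ be as in Proposition~\ref{pro:vec}. By symmetry we may assume that $V(X)\le V(Y)$. Let $a,b$ be the basis given by Proposition~\ref{pro:basis} for $X$. Using Propositions~\ref{pro:bm} and~\ref{pro:vec}, we get
\[
\ell_{D_1}(a)\ell_{D_1}(b)\le2V(X)\le2\sqrt{V(X)V(Y)}\le\sum_{i,j}|\det(x_i,y_j)|\le t .
\]
By Proposition~\ref{pro:cut}, $G_1$ has a drawing in the plane with at most $\cru(D_1)+t$ crossings. Place this drawing in a small disc of the torus that is disjoint from $D_2$. The result is a separated drawing of $G_1+G_2$ with at most $\cru(D_1)+t+\cru(D_2)=\cru(D)$ crossings, and so it is optimal.

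This shows that $\cru_{S_1}(G_1+G_2)$ is at least the minimum in the statement. The reverse inequality follows by placing an optimal plane drawing of either graph in a disc that avoids an optimal toroidal drawing of the other.\qed

\end{document}
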